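\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage[parfill]{parskip}
\usepackage{amssymb}
\usepackage{tikz}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{conjecture}[lemma]{Conjecture}
\newcommand{\G}{\mathcal G}
\newcommand{\LL}{\mathcal L}
\newcommand{\E}{\mathcal E}
\newcommand{\lS}{\mathsf S}
\newcommand{\lF}{\mathsf F}
\newcommand{\lW}{\mathsf W}
\newcommand{\lN}{\mathsf N}
\newcommand{\pic}[1]{\begin{tikzpicture}[thick,scale=1.2,baseline=.5cm]
\fill[brown,opacity=.3] (0,0) rectangle (1,1);\draw (0,0) rectangle (1,1);#1\end{tikzpicture}}

\title{On the mixing time of flips on tilings of a square by rectangles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
We prove that the random walk on the generic rectangulations of a square with $n$ tiles, in which each step makes a single local change, has mixing time polynomial in $n$. The bound holds from every starting rectangulation, and the flip graph has inverse polynomial edge expansion. The proof encodes rectangulations as walks in a quadrant and randomizes a walk from left to right, keeping the part already processed in a large set of linear extensions. This procedure is then carried out by flips, with the help of a bounded number of thin tiles that can be moved anywhere in the square.
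\end{abstract}
\maketitle

\section{Introduction}
Let $\G_n$ be the set of generic rectangulations with $n$ tiles. Here a \emph{rectangulation} is a tiling of a square by rectangles, taken up to homeomorphisms that fix the corners and keep horizontal segments horizontal and vertical segments vertical. It is \emph{generic} if no four tiles meet at a point. Conant and Michaels \cite{CM} showed that $\G_n$ indexes the top-dimensional cells of the space of tilings by at most $n$ rectangles. They studied the homotopy type of that space and gave a recursion for $|\G_n|$. We take up a quantitative question about the same set: how quickly do local changes carry an arbitrary rectangulation to a random one?

A \emph{wall} is a maximal segment of a tiling. The sides of the square count as walls. Where one wall ends in the interior of another we have a \emph{junction}, and the wall that ends there is its \emph{stem}. A \emph{flip} is one of the following moves (Figure~\ref{fig:flips}).
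\begin{itemize}
\item A \emph{slide} exchanges two consecutive junctions of a wall whose stems lie on opposite sides of it.
\item A \emph{pivot} takes two tiles whose union is a rectangle or an L-shaped hexagon, erases their common edge, and cuts the union into two rectangles in the perpendicular direction. The result must be generic.
\end{itemize}
These are the familiar local moves on rectangulations; see \cite{ABP,ACFF,MM}. They define the \emph{flip graph} on $\G_n$, whose maximum degree $\Delta$ is $O(n^3)$. The \emph{flip chain} moves to each neighbor with probability $1/(2\Delta)$ and otherwise stays put, so the uniform distribution is stationary.

\begin{figure}[ht]
\[
\pic{\draw(.5,0)--(.5,1) (0,.33)--(.5,.33) (.5,.67)--(1,.67);}\leftrightarrow
\pic{\draw(.5,0)--(.5,1) (0,.67)--(.5,.67) (.5,.33)--(1,.33);}\qquad
\pic{\draw[densely dashed](.5,0)--(.5,1);}\leftrightarrow
\pic{\draw[densely dashed](0,.5)--(1,.5);}\qquad
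\pic{\draw(.5,1)--(.5,.5)--(1,.5);\draw[densely dashed](.5,0)--(.5,.5);}\leftrightarrow
\pic{\draw(.5,1)--(.5,.5)--(1,.5);\draw[densely dashed](0,.5)--(.5,.5);}
\]
\caption{A slide and two pivots. All rotations and reflections are allowed.}\label{fig:flips}
\end{figure}

\begin{theorem}\label{thm:mix}
There is an absolute constant $C$ such that, for all $n\geq2$, the total variation mixing time of the flip chain on $\G_n$ is at most $n^C$. The same holds for the lazy simple random walk on the flip graph.
\end{theorem}

Polynomial mixing of flips is known for triangulations of a convex polygon \cite{MT,MRS}, for planar quadrangulations \cite{CS}, and for dyadic tilings \cite{CLS}. It cannot be taken for granted. Cannon, Miracle and Randall \cite{CMR} proved slow mixing for biased flips on equal-area rectangular dissections of a grid, and Felsner and Heldt \cite{FH} proved slow mixing for flips on certain orientations of a fixed planar map. For $\G_n$, Reading's lattice \cite{reading} shows that the flip graph is connected, and Merino and M\"utze \cite{MM} constructed a Hamilton path in it. We know of no earlier subexponential bound on the mixing time.

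The proofs for triangulations, quadrangulations and dyadic tilings rest on tree decompositions and simple exact counts. Nothing of the kind is available here. Fusy, Narmanli and Schaeffer \cite{FNS} showed that $|\G_n|\sim c\,(27/2)^n n^{-1-\pi/\arccos(7/8)}$ and that the generating function is not D-finite. We use their encoding by quadrant walks, which adapts a bijection of Kenyon, Miller, Sheffield and Wilson \cite{KMSW}, but we use no enumerative results. We also borrow the idea of growing a random object while consuming the given one from Caraceni and Stauffer \cite{CS}, and the comparison of chains by paths from Diaconis and Saloff-Coste \cite{DSC}.

What we prove is a Poincar\'e inequality. For $g\colon\G_n\to\mathbb R$, let $\bar g$ be the mean of $g$, and let $\E(g)$ be the sum of $(g(R)-g(R'))^2$ over the edges $RR'$ of the flip graph.

\begin{theorem}\label{thm:poincare}
There is an absolute constant $C$ such that, for all $n\geq 2$ and all $g$,
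\[
\sum_{R\in\G_n}(g(R)-\bar g)^2\leq n^C\,\E(g).
\]
In particular, at least $n^{-C}|X|/2$ edges leave any set $X\subset\G_n$ with $|X|\leq|\G_n|/2$.
\end{theorem}

The last sentence is the case where $g$ is the indicator function of $X$.

\begin{proof}[Proof of Theorem~\ref{thm:mix}]
Since $\Delta=O(n^3)$, Theorem~\ref{thm:poincare} gives both chains a spectral gap $\gamma\geq n^{-O(1)}$. A lazy reversible chain mixes in time $O(\gamma^{-1}\log(1/\pi_{\min}))$, where $\pi_{\min}$ is the least stationary probability \cite[Chapter 12]{LP}. By Lemma~\ref{lem:words} below, $|\G_n|\leq4^{3n+2}$, so $\log(1/\pi_{\min})=O(n)$.
\end{proof}

Our exponent $C$ is very large, and we have not tried to reduce it. The proof also uses pivots in all four orientations. The cover graph of Reading's lattice allows only the pivots that respect one diagonal order on the tiles \cite{ACFF}, and we leave that smaller graph open.

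\begin{conjecture}
Theorem~\ref{thm:poincare} also holds for the cover graph of Reading's lattice.
\end{conjecture}

\section{Proof of Theorem~\ref{thm:poincare}}
We write $A\lesssim B$ for $A\leq n^{O(1)}B$, and ``polynomially many'' means $n^{O(1)}$. The proof relies on two propositions, which are stated in this section and proved in the next two.

\subsection{Words}
A \emph{word} is a string in the letters $\lS,\lF,\lW,\lN$ that begins with $\lF$ and has no factor $\lS\lW$ or $\lS\lN$. A \emph{syllable} is an $\lF$ together with the maximal string of $\lW$'s and $\lN$'s that follows it. Thus a word consists of syllables, each followed by a possibly empty run of $\lS$'s. We read the letters as steps
\[
\lS=(1,-1),\qquad \lF=(-1,1),\qquad \lW=(-1,0),\qquad \lN=(0,1)
\]
of a walk $(x,y)$ that starts at $(1,0)$. A word is \emph{valid} if $x,y\geq0$ throughout, and \emph{complete} if it is valid and ends at $(0,1)$. The \emph{type} of a string is $(p,s,q)$, where $p$ counts the letters $\lF$ and $\lN$, $s$ counts $\lS$, and $q$ counts $\lF$ and $\lW$. A word of this type ends at $(1+s-q,\,p-s)$.

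The following is the encoding of \cite{KMSW,FNS}. We include the proof because we need the dictionary between letters and geometry.

\begin{lemma}\label{lem:words}
$\G_m$ is in bijection with the complete words that have $m$ letters $\lS$.
\end{lemma}
\begin{proof}
Say that a vertical wall $V$ \emph{precedes} $V'$ if they meet a common horizontal wall and $V$ is on the left. We pass the vertical walls one at a time, a wall being \emph{available} once all walls preceding it have been passed. At each stage there is a column of tiles whose left wall has been passed and whose right wall has not. The first and last columns consist of one dummy tile outside the square. Passing a wall replaces the tiles on its left by those on its right. Two available walls meet no common horizontal wall, so a tile of the column separates them. We always pass the lowest available wall.

Keep a pointer on a horizontal side of a tile in the column, initially at the top. To pass $V$, raise the pointer to the top of $V$, writing $\lS$ for each tile crossed. Write $\lF$. Then read the junctions of $V$ from top to bottom, writing $\lW$ for a stem on the left and $\lN$ for a stem on the right. Leave the pointer at the bottom of $V$. The top of the next wall is not below the pointer, since otherwise that wall would have been available, and chosen, before $V$. After each syllable and each $\lS$, the coordinates $x$ and $y$ count the tiles below and above the pointer. Every actual tile is crossed once, so we get a complete word with $m$ letters $\lS$.

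Conversely, a complete word builds a tiling. Place the vertical walls from left to right, and start each new horizontal wall at a fresh height in the position prescribed by its syllable. This order always takes the lowest available wall. Indeed, suppose an available wall $V'$ is skipped for a higher one. Until $V'$ is passed, every wall passed is separated from it by a tile. So the pointer stays strictly above $V'$ and can never pass it, which is absurd. The two constructions are therefore inverse.
\end{proof}

From now on we identify rectangulations with their words.

\subsection{Cheap relations}
Fix $n$ and $g\colon\G_n\to\mathbb R$. For a rectangulation $R$, let $R^+$ be obtained by attaching a tile of full height on the right. Extend $g$ to $\G_{\leq n}=\bigcup_{m\leq n}\G_m$ by $g(R)=g(R^+)$. A symmetric relation $\sim$ on $\G_{\leq n}$ is \emph{cheap} if each rectangulation is related to polynomially many others and, for every $g$,
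\[
\sum_{R\sim R'}(g(R)-g(R'))^2\lesssim\E(g).
\]

An \emph{exchange} is one of the following changes to a factor of a complete word, provided that the result is complete. Here $\Phi$ is a syllable, $e\in\{\lW,\lN\}$ and $j\geq0$.
\[
\text{(E1)}\ \ \lS\Phi\leftrightarrow\Phi\lS,\qquad
\text{(E2)}\ \ \lW\lN\leftrightarrow\lN\lW,\qquad
\text{(E3)}\ \ e\,\lS^j\lF\leftrightarrow\lS^j\lF\,e.
\]
Fix a constant $q_1$. A \emph{replacement} relates two complete words $t_0ut_1$ and $t_0u't_1$, where $u$ and $u'$ are words of the same type $(p,s,q)$ with $q\leq q_1$. Exchanges and replacements may be far from single flips, but the next proposition lets us use them freely.

\begin{proposition}\label{prop:cheap}
The flip graph is connected. For each $q_1$ there is a constant $c$ such that, for $n>c$, the exchanges and replacements on $\G_{n-c}$ form a cheap relation. There is also a cheap relation that links each element of $\G_n$ to some element of $\G_{n-c}$.
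\end{proposition}

\subsection{Large sets of linear extensions}
Consider words with $f$ letters $\lF$ and of type $z=(p,s,q)$, where $p\geq s+1\geq q$. They have $\omega=q-f$ letters $\lW$ and $\nu=p-f$ letters $\lN$. Put $r=s-f+1$, so that $\omega\leq r\leq\nu$. A word is determined by its subword in $\lS,\lF$ and its subword in $\lF,\lW,\lN$, and after the initial $\lF$ these subwords are arbitrary. So the number of such words, valid or not, is
\[
A(z,f)=\binom{s+f-1}{f-1}\frac{(p+q-f-1)!}{(f-1)!\,\omega!\,\nu!}.
\]
This is nondecreasing in each of $p,s,q$. For $1\leq f<q$ we have
\[
\frac{A(z,f+1)}{A(z,f)}=\frac{s+f}{f}\cdot\frac{q-f}{f}\cdot\frac{p-f}{p+q-f-1},
\]
which decreases in $f$. The ratio is at least $4\cdot3\cdot\frac37>1$ when $f\leq q/4$. For large $q$ it is at most $\frac94\cdot\frac13<1$ when $f\geq4s/5$. Hence $A(z,\cdot)$ is unimodal, and for large $q$ a maximizer $f(z)$ satisfies
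\begin{equation}\label{eq:max}
q/4<f(z)\leq\min(q,5s/6).
\end{equation}
Let $q_0$ and $K$ be large constants. Call $(z,f)$ \emph{regular} if $q\geq q_0$ and $q/5\leq f\leq\min(q,5s/6)$.

Let $\omega_k$ and $\nu_k$ count the letters $\lW$ and $\lN$ before the $k$th $\lF$, and put $\omega_{f+1}=\omega$. Let $\sigma_k+k-1$ be the number of letters $\lS$ before the $k$th $\lF$. A word that does not end in $\lS$ is valid exactly when
\[
\omega_{k+1}\leq\sigma_k\leq\nu_k\qquad(1\leq k\leq f).
\]
We decouple these inequalities by inserting two fixed curves. For regular $(z,f)$ put $\rho=r/f$ and $h_k=\sqrt{\min(k,f-k)}$. Set $a_1=b_1=0$, and for $2\leq k\leq f$ set
\[
a_k=\min\bigl(r,\lfloor\rho(k+Kh_k)\rfloor\bigr),\qquad
b_k=\min\bigl(r,\lfloor\rho(k+3Kh_k)\rfloor\bigr).
\]
Since $h_k$ is concave and $h_f=0$, both sequences are nondecreasing and end at $r$. Let $\LL(z,f)$ be the set of words of type $z$, with $f$ letters $\lF$, such that
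\begin{equation}\label{eq:L}
\omega_{k+1}\leq a_k\leq\sigma_k\leq b_k\leq\nu_k\qquad(1\leq k\leq f).
\end{equation}
As $\sigma_f=r$, these words do not end in $\lS$, and so they are valid. The set is nonempty: take $\sigma_k=a_k$, put every $\lN$ in the first syllable, and put every $\lW$ in the last.

Write a word as its subword in $\lS,\lF$ followed by its subword in $\lF,\lW,\lN$. Each inequality in \eqref{eq:L} is then either automatic or says that one specified letter comes before another. For instance, $b_k\leq\nu_k$ says that the $b_k$th $\lN$ comes before the $k$th $\lF$. So $\LL(z,f)$ is the set of linear extensions of a poset, and adjacent transpositions are moves of the forms (E1)--(E3).

We use the following theorem of Karzanov and Khachiyan \cite{KK}; see also \cite{BD}. If $\LL$ is the set of linear extensions of a poset with $d$ elements, and $\varphi\colon\LL\to\mathbb R$ has mean $\bar\varphi$, then
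\begin{equation}\label{eq:KK}
\sum_{u\in\LL}(\varphi(u)-\bar\varphi)^2\leq d^{O(1)}\sum_{u,u'}(\varphi(u)-\varphi(u'))^2.
\end{equation}
The sum on the right is over the pairs that differ by an adjacent transposition.

It remains to know that our sets are large, and that neighboring sets nearly overlap. Say that $(z',f')$ \emph{follows $(z,f)$ via $e$} in either of two cases:
\begin{itemize}
\item $e$ is empty, $z'=z$ and $f'=f-1$;
\item $e$ is a single letter or $\lS\lF$, $z'=z+\operatorname{type}(e)$ and $f'=f$.
\end{itemize}

\begin{proposition}\label{prop:overlap}
The constants $K$ and $q_0\leq q_1$ can be chosen so that the following holds. Let $(z,f)$ and $(z',f')$ be regular, with all entries at most $n$, and let $(z',f')$ follow $(z,f)$ via $e$. Then there are words $u_0,u_1,u_0',u_1'$ and a set of strings $M$ such that
\[
u_0Mu_1\subset\LL(z,f),\qquad u_0'Mu_1'\subset\LL(z',f'),\qquad A(z,f)\lesssim|M|.
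\]
Moreover $u_0$ has the type of $u_0'$, $u_1e$ has the type of $u_1'$, and both types have third coordinate at most $q_1$.
\end{proposition}

\subsection{The sweep}
Take the constants from Propositions~\ref{prop:overlap} and~\ref{prop:cheap}. Since the flip graph is connected, we may assume that $n$ is large. We work in $\G_{n-c}$.

A \emph{cut} of a complete word is a factorization $ut$ in which the type of $u$ has $q\geq q_0$ and $p\geq s+1$. That type is determined by $t$, and we call it $z(t)$. The inequality $p\geq s+1$ says that $y\geq1$. When $y=0$ the next letter must be $\lF$, so consecutive cuts differ by one letter or by $\lS\lF$. The first cut has $q=q_0$, and the last has $t=\emptyset$.

If $t$ comes from a cut and $(z(t),f)$ is regular, then all the words in $\LL(z(t),f)\,t$ are complete. Let $\mu(t,f)$ be the mean of $g$ over them, and let $\mu(t)=\mu(t,f(z(t)))$. Let $\E_t$ be the sum of $(g(v)-g(v'))^2$ over the exchanges and replacements $v,v'\in\G_{n-c}$ in which both words end in $t$. A word has $O(n)$ suffixes, so Proposition~\ref{prop:cheap} gives
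\begin{equation}\label{eq:Et}
\sum_t\E_t\lesssim\E(g).
\end{equation}

Suppose that $t=et'$ and that $(z',f')$ follows $(z,f)$ via $e$, where $z=z(t)$, $z'=z(t')$, and both pairs are regular. We claim that
\begin{equation}\label{eq:step}
A(z,f)\bigl(\mu(t,f)-\mu(t',f')\bigr)^2\lesssim\E_{t'}.
\end{equation}
Let $\alpha$ and $\alpha'$ be the means of $g$ over the sets $u_0Mu_1t$ and $u_0'Mu_1't'$ of Proposition~\ref{prop:overlap}. By Cauchy--Schwarz and \eqref{eq:KK},
\[
|M|\,(\alpha-\mu(t,f))^2\leq\sum_{v\in\LL(z,f)t}(g(v)-\mu(t,f))^2\lesssim\E_{t'}.
\]
In the same way $|M|(\alpha'-\mu(t',f'))^2\lesssim\E_{t'}$. For $u\in M$, the words $u_0uu_1t$ and $u_0'uu_1't'$ are joined by two replacements, through $u_0'uu_1t$. Hence $|M|(\alpha-\alpha')^2\lesssim\E_{t'}$. Since $A(z,f)\lesssim|M|$, the claim follows.

Now let $t$ and $t'$ come from consecutive cuts, with types $z$ and $z'$. By \eqref{eq:max}, the pair $(z',f)$ is regular for every $f$ between $f(z)$ and $f(z')$. By unimodality, each such $f$ satisfies
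\[
A(z',f)\geq A(z',f(z))\geq A(z,f(z)).
\]
We may therefore apply \eqref{eq:step} once to go from $(z,f(z))$ to $(z',f(z))$, and then at most $n$ times to reach $(z',f(z'))$. This gives
\[
A(z,f(z))\bigl(\mu(t)-\mu(t')\bigr)^2\lesssim\E_{t'}.
\]
The number of words in $\G_{n-c}$ that end in $t$ is at most $\sum_fA(z,f)\leq nA(z,f(z))$. Also, $t'$ determines $t$ up to five choices. So \eqref{eq:Et} yields
\begin{equation}\label{eq:sum}
\sum_{v\in\G_{n-c}}\ \sum_{t,t'}\bigl(\mu(t)-\mu(t')\bigr)^2\lesssim\E(g),
\end{equation}
where the inner sum is over the consecutive cuts of $v$.

Let $t_v$ be the suffix at the first cut of $v$. Since $q_0\leq q_1$, every word averaged in $\mu(t_v)$ is obtained from $v$ by a replacement. Hence $\sum_v(g(v)-\mu(t_v))^2\lesssim\E(g)$. Telescope from $g(v)$ to $\mu(\emptyset)$ along the $O(n)$ cuts of $v$, and apply Cauchy--Schwarz and \eqref{eq:sum}. The result is
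\[
\sum_{v\in\G_{n-c}}(g(v)-\mu(\emptyset))^2\lesssim\E(g).
\]
By the last part of Proposition~\ref{prop:cheap}, the same bound holds for the sum over $\G_n$. Replacing the constant $\mu(\emptyset)$ by $\bar g$ can only decrease that sum. This proves Theorem~\ref{thm:poincare}.

\section{Geometric remarks}
We will use two consequences of Cauchy--Schwarz. First, unions and compositions of boundedly many cheap relations are cheap. Second, suppose we have a family of subsets of $\G_{\leq n}$, called \emph{clusters}. Suppose that each cluster has polynomial size and is connected under a given cheap relation, and that each rectangulation lies in polynomially many clusters. Then lying in a common cluster is a cheap relation. To see this, join each pair in a cluster by a simple path inside it.

Flips on $\G_m$ are cheap for $m\leq n$, because $R\mapsto R^+$ is injective and takes flips to flips. A \emph{long slide} moves one junction past any number of consecutive junctions whose stems lie on the other side. Long slides are cheap, the cluster being the set of possible positions of that junction. For the same reason it is cheap to move one letter $\lW$ or $\lN$ to another place in its syllable.

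\subsection{Thin tiles}
Let $\lF uu'$ be a syllable in the word of a rectangulation $T$, where $u$ or $u'$ may be empty. Changing it to $\lF u\,\lS\lF u'$ gives another complete word. Geometrically, the corresponding wall is broken into a left wall $V$, which carries the junctions $u$, and a right wall $V'$, which carries the junctions $u'$. Between them is a new thin tile. It is the lowest tile on the right of $V$ and the highest tile on the left of $V'$.

Call $R\in\G_m$ an \emph{enlargement} of $T\in\G_{m-1}$ in either of two cases:
\begin{itemize}
\item $R$ is obtained from $T$ by splitting one tile in two;
\item after applying the same symmetry of the square to both, $R$ is obtained from $T$ by such an insertion of $\lS\lF$.
\end{itemize}
Attaching a strip along any side of the square is an enlargement. In particular $T^+$ is one. Each $T$ has polynomially many enlargements, and each $R$ is an enlargement of polynomially many $T$.

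\begin{lemma}\label{lem:enlarge}
Any two enlargements of $T$ are joined by a sequence of enlargements of $T$ in which consecutive terms differ by boundedly many flips and long slides. Consequently, enlargement is a cheap relation on $\G_{\leq n}$.
\end{lemma}
\begin{proof}
We first move the thin tile along a wall. Consider $\lF u\,\lS\lF\lN u'$. The highest junction of $V'$ has its stem on the right, so the thin tile and the highest tile on the right of $V'$ form an L. The pivot extends this stem across the thin tile to $V$ and erases the part of $V'$ above it. Now $V$ has a new letter $\lN$, below all its others. A long slide takes this junction to the bottom of $V$, and we reach $\lF u\lN\,\lS\lF u'$.

Similarly, in $\lF u\lW\,\lS\lF u'$ the thin tile forms an L with the lowest tile on the left of $V$. The pivot extends the lowest stem of $V$ across to $V'$, and a long slide gives $\lF u\,\lS\lF\lW u'$. So all insertions along one vertical wall are connected.

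The insertion at the top of a wall splits the highest tile on its left, unless the wall is the left side of the square. The insertion at the bottom splits the lowest tile on its right, unless the wall is the right side. In every case at least one of the two is a split. Any two splits of the same tile differ by long slides of the ends of the new segment and at most one pivot. These statements also hold after any symmetry of the square.

It remains to connect splits of different tiles. Consider a tile other than the northeast corner tile. Its upper right corner is either the top end of a vertical wall or the right end of a horizontal wall. In the first case define its successor to be the lowest tile on the right of that wall. In the second, take the leftmost tile above that wall. Starting from the southwest corner tile, successors run through all the tiles. This is the standard southwest--northeast labeling \cite[Section 2.3]{ACFF}. The previous paragraph and its reflection in the diagonal connect the splits of a tile to those of its successor. This proves the first statement.

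The sets of enlargements are therefore clusters. Since $T^+$ is an enlargement of $T$ and $g(T^+)=g(T)$, the second statement follows.
\end{proof}

The next lemma is a form of the usual deletion of a corner tile, as in \cite{MM}.

\begin{lemma}\label{lem:corner}
For $m\geq2$, every $R\in\G_m$ is at most one long slide away from an enlargement of some $T\in\G_{m-1}$.
\end{lemma}
\begin{proof}
After reflecting in the diagonal if necessary, the lower left corner of the northeast tile is the bottom end of an interior vertical wall $V$. Slide this end to the right, past all junctions on the bottom side of the tile. Now $V$ precedes no wall except the right side of the square. Since $V$ reaches the top of the square, it is the last interior wall passed in Lemma~\ref{lem:words}. The word therefore ends in $\lF u\,\lS\lF u'$, where $\lF u$ encodes $V$ and $\lF u'$ encodes the right side. Deleting this $\lS\lF$ gives $T$.
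\end{proof}

\begin{lemma}\label{lem:cross}
On $\G_{\leq n-1}$, the change $\lF\leftrightarrow\lW\lN$, made immediately after a letter other than $\lS$, is cheap.
\end{lemma}
\begin{proof}
Up to a slide, we must compare $T_1=t_0\lN\lW t_1$ with $T_2=t_0\lF t_1$. The word $R=t_0\lN\lS\lF\lW t_1$ is an enlargement of $T_1$. Its new tile is the center of a pinwheel and has no vertices on its boundary other than its corners (Figure~\ref{fig:pin}). Shrinking its width to zero gives $T_1$, and shrinking its height to zero gives $T_2$.

Rotate the picture a quarter turn clockwise. The pinwheel looks the same as before. The short horizontal edge of $T_2$ becomes a vertical edge with a right stem at its top and a left stem at its bottom, that is, a factor $\lN\lW$. So the rotated $R$ is obtained from the rotated $T_2$ by inserting $\lS\lF$. Thus $R$ is also an enlargement of $T_2$, and Lemma~\ref{lem:enlarge} applies.
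\end{proof}

\begin{figure}[ht]
\[
\underset{\lN\lW}{\pic{\draw(.5,0)--(.5,1) (.5,.65)--(1,.65) (0,.35)--(.5,.35);}}\qquad\qquad
\underset{\lN\lS\lF\lW}{\pic{\draw(.35,1)--(.35,.35) (.65,.65)--(.65,0) (.35,.65)--(1,.65) (0,.35)--(.65,.35);}}\qquad\qquad
\underset{\lF}{\pic{\draw(0,.5)--(1,.5) (.35,1)--(.35,.5) (.65,.5)--(.65,0);}}
\]
\caption{Local pictures of $T_1$, $R$ and $T_2$ in Lemma~\ref{lem:cross}.}\label{fig:pin}
\end{figure}

\subsection{Proof of Proposition~\ref{prop:cheap}}
By Lemmas~\ref{lem:enlarge} and~\ref{lem:corner}, each $R\in\G_m$ is joined by flips to some $T^+$. Connectivity follows by induction on $m$. Applying the same two lemmas $c$ times gives the cheap relation between $\G_n$ and $\G_{n-c}$.

To treat exchanges and replacements we first make some room. Put $\lambda=q_1+2$ and $c=2\lambda+6$. For $v\in\G_{n-c}$, consider the framed word
\[
\lF\lN^{2\lambda}\lS^{\lambda+1}\ v\ \lS^{\lambda+1}\lF\lW^{2\lambda}.
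\]
It is obtained from $v$ by attaching a strip on the left, a strip on the right, and then $\lambda$ strips at the top and at the bottom. So framing is cheap. Inside the frame we may let $x$ and $y$ drop to $-\lambda$, and we still have four tiles to spare. Inserting $\lF\lS$ or $\lS\lF$ so that the new $\lF$ is a syllable by itself splits a tile, so this is cheap too.

The exchange (E2) is a slide. For (E1), write $\Phi=\lF u$ and use
\[
\lS\lF u\ \to\ \lS\lF u\lF\lS\ \to\ \lS\lF u\lW\lN\lS\ \to\ \lS\lF\lW\lN u\lS\ \to\ \lS\lF\lF u\lS\ \to\ \lF u\lS.
\]
The first step splits a tile and the last undoes a split. The second and fourth are Lemma~\ref{lem:cross}. The third moves two letters within a syllable.

For (E3) with $j=0$, use $e\lF\to e\lW\lN\to\lW\lN e\to\lF e$. For $j\geq1$, use
\[
e\lS^j\lF\ \to\ e\lF\lS^{j+1}\lF\ \to\ \lF e\lS^{j+1}\lF\ \to\cdots\to\ \lS^{j+1}\lF e\lF\ \to\ \lS^{j+1}\lF\lF e\ \to\ \lS^j\lF e.
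\]
The dots stand for moves (E1) that carry the syllable $\lF e$ across the run of $\lS$'s. The words met along the way form a cluster, since any one of them, together with the position of this syllable, determines the rest. The other steps are splits or the case $j=0$. These derivations take $x$ and $y$ at most one unit below their minima in the two end words, and they use at most three spare tiles.

Finally, consider a replacement $t_0ut_1\leftrightarrow t_0u't_1$. If $t_1$ begins with $\lW$ or $\lN$, first insert $\lS\lF$ in front of it, using the fourth spare tile. We may then assume that no syllable extends from $u$ or $u'$ into $t_1$.

Using exchanges, move every $\lN$ of $u$ into its first syllable, then every $\lW$, and then move every other $\lF$ in front of all the $\lS$'s. This never lowers $y$, and it lowers $x$ by at most $q_1$, so the framed word stays valid. By Lemma~\ref{lem:cross} and slides, we can now turn $u$ into
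\[
\lF\lW^{q-1}\lN^{p-1}\lS^s.
\]
This depends only on the type, so $u'$ can be turned into the same word.

All intermediate factors have the type of $u$. There are polynomially many words with $q\leq q_1$, since such a word is determined by its letters $\lF,\lW$ and the lengths of the runs of $\lN$'s and $\lS$'s after each of them. Also, a complete word has $O(n^2)$ factors. Hence the words obtained in this way, for given $t_0$, $t_1$ and type, form clusters, and replacements are cheap. This completes the proof.

\section{Typical words and a counting estimate}
In this section we prove Proposition~\ref{prop:overlap}. The idea is that a slight bias in a random word moves $\sigma_k$ and $\nu_k$ into the ranges required by \eqref{eq:L}, and that this bias costs only a polynomial factor in probability. Constants in $O(\cdot)$ below do not depend on $K$, except in exponents of $n$.

Put $\ell=(5K)^4$, and take $q_0$ so large that regular pairs have $f\geq3\ell$. Regularity gives
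\begin{equation}\label{eq:reg}
\rho\geq\tfrac15,\qquad 1\leq s/f\leq6\rho,\qquad \omega/f\leq\min(4,\rho),\qquad \nu/f\geq\rho.
\end{equation}

\subsection{Many words follow the curves}
We claim that, up to a polynomial factor, all $A(z,f)$ words satisfy the following for every $k$ with $\ell\leq k\leq f-\ell$:
\begin{equation}\label{eq:core}
\begin{aligned}
\sigma_k&=\rho\bigl(k+2Kh_k+O(h_k)\bigr),\\
\omega_k&=\tfrac\omega f\,k+O(h_k),\\
\nu_k&=\tfrac\nu f\bigl(k+5Kh_k+O(h_k)\bigr).
\end{aligned}
\end{equation}

Take five independent samples of uniform points in $[0,1]$, of sizes $s$, $f-1$, $f-1$, $\omega$ and $\nu$. The relative order of the first two samples gives the subword in $\lS,\lF$ after the initial $\lF$. The relative order of the last three gives the subword in $\lF,\lW,\lN$. The resulting word is uniform. Call this law on the points $P$.

Write $\bar u=\min(u,1-u)$, and for $1\leq\kappa\leq5K$ define
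\[
\Psi_\kappa(u)=u+\frac\kappa f\Bigl(\sqrt{f\bar u+\kappa^2}-\kappa\Bigr).
\]
This map fixes $0$ and $1$, and its derivative lies in $[\frac12,\frac32]$. Let $Q$ be the law obtained by applying $\Psi_\kappa$ with $\kappa=2Kr/s$ to the second sample, and $\Psi_{5K}$ to the third and fourth samples. By \eqref{eq:reg}, $2Kr/s$ lies in $[K/3,2K]$.

If $\psi$ is the density of the image of a uniform point under $\Psi_\kappa$, then
\[
\int_0^1\psi^2=\int_0^1\frac1{\Psi_\kappa'}=1+\int_0^1\frac{(\Psi_\kappa'-1)^2}{\Psi_\kappa'}\leq1+\frac{\kappa^2\log(1+f)}f.
\]
At most $6f$ points are moved. Therefore $\mathbb E_P[(dQ/dP)^2]\leq(1+f)^{150K^2}$, and Cauchy--Schwarz gives $Q(X)^2\lesssim P(X)$ for every event $X$. So it suffices to prove that \eqref{eq:core} has $Q$-probability at least $n^{-O(1)}$.

By Lemma~\ref{lem:even} below, with probability at least $n^{-O(1)}$ all five samples, before they are moved, satisfy \eqref{eq:even}. Assume this. Fix $k$ with $\ell\leq k\leq f-\ell$, and write $h=h_k$, so that $h\geq(5K)^2$.

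Let $U$ be the $(k-1)$st smallest point of the second or third sample. By \eqref{eq:even}, $|fU-k|=O(1+\sqrt{f\bar U})$. Since $|f\bar U-h^2|\leq|fU-k|$, it follows that $fU=k+O(h)$ and $f\bar U=h^2+O(h)$. As $\kappa^2\leq h$, the moved point $U^*=\Psi_\kappa(U)$ satisfies
\[
fU^*=k+\kappa h+O(h),\qquad f\min(U^*,1-U^*)=O(h^2).
\]
Hence an unmoved sample of size $d\geq f/5$ has $\frac df(k+\kappa h+O(h))$ points before $U^*$.

For the letters $\lN$, this is the third line of \eqref{eq:core}. For the letters $\lS$ it gives
\[
\sigma_k=\frac sf\Bigl(k+\frac{2Kr}{s}h+O(h)\Bigr)-k+1=\rho\bigl(k+2Kh+O(h)\bigr).
\]
The third and fourth samples are moved by the same increasing map, so $\omega_k$ can be computed before they are moved. This gives $\omega_k=\omega U+O(h)$, which is the second line. The claim is proved.

\subsection{Proof of Proposition~\ref{prop:overlap}}
Use primes for the quantities attached to $(z',f')$. In both cases of the definition of ``follows'' we have
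\[
\omega'\geq\omega,\qquad\nu'\geq\nu,\qquad r'-r\in\{0,1\},\qquad f-f'\in\{0,1\}.
\]
In particular $\rho'=\rho(1+O(1/f))$. For $\ell-1\leq k\leq f-\ell$, the minimum with $r$ or $r'$ in the definition of the curves has no effect. Moreover, replacing $k$ by $k-1$ or $f$ by $f'$ changes $Kh_k$ by $O(1)$. Thus, for $\ell\leq k\leq f-\ell$,
\[
a_{k-1},\,a_k,\,a'_{k-1},\,a'_k=\rho(k+Kh_k)+O(\rho),\qquad
b_k,\,b_k'=\rho(k+3Kh_k)+O(\rho).
\]
If $K$ is large enough, then \eqref{eq:reg} and \eqref{eq:core} imply
\begin{equation}\label{eq:mid}
\omega_k\leq a_{k-1},\qquad a_k\leq\sigma_k\leq b_k\leq\nu_k\qquad(\ell\leq k\leq f-\ell),
\end{equation}
and they imply the same inequalities for the primed curves.

Cut each word satisfying \eqref{eq:core} just before its $\ell$th $\lF$ and just before its $(f-\ell)$th $\lF$. By the second line of \eqref{eq:core}, each end piece has $O(\ell)$ letters $\lF$ and $\lW$. So there are polynomially many pairs of end pieces. Fix the most frequent pair, and let $M$ be the set of middle pieces that occur with it. Then $A(z,f)\lesssim|M|$. The values of $\sigma_k,\omega_k,\nu_k$ at $k=\ell$ and at $k=f-\ell$ are the same for all these words.

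We now build new end pieces that keep these values.
\begin{itemize}
\item For $u_0$, take $\sigma_k=a_k$ for $k<\ell$. Put all $\nu_\ell$ letters $\lN$ in the first syllable and all $\omega_\ell$ letters $\lW$ in syllable $\ell-1$.
\item For $u_1$, take $\sigma_k=b_k$ for $f-\ell<k\leq f$. Put all remaining letters $\lN$ in syllable $f-\ell$ and all remaining letters $\lW$ in the last syllable.
\end{itemize}
The curves are nondecreasing, so \eqref{eq:mid} shows that all runs of $\lS$'s have nonnegative length. Together with $\omega\leq r\leq\nu$, it also shows that \eqref{eq:L} holds for every $k$. Hence $u_0Mu_1\subset\LL(z,f)$.

Define $u_0'$ and $u_1'$ in the same way from the primed data. The numbers of remaining letters are nonnegative because $\omega'\geq\omega$ and $\nu'\geq\nu$. Hence $u_0'Mu_1'\subset\LL(z',f')$.

By construction $u_0$ and $u_0'$ have the same type. Since $z'=z+\operatorname{type}(e)$, so do $u_1e$ and $u_1'$. All four words have $O(\ell)$ letters $\lF$ and $\lW$, so a constant $q_1\geq q_0$ bounds the third coordinates. This proves the proposition, given the following lemma.

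\begin{lemma}\label{lem:even}
There is an absolute constant $C_0$ with the following property. Choose $d\geq0$ independent uniform points in $[0,1]$, and let $Z(u)$ count those in $[0,u]$. With probability at least $(d+2)^{-C_0}$,
\begin{equation}\label{eq:even}
|Z(u)-du|\leq C_0\bigl(1+\sqrt{d\bar u}\bigr)\qquad\text{for all }u\in[0,1].
\end{equation}
\end{lemma}
\begin{proof}
Bisect $[0,1]$. Then repeatedly bisect the interval containing $0$ and the interval containing $1$, until they have length $2^{-J}$, where $J=\lceil\log_2(d+2)\rceil$. Whenever an interval with $X$ points is bisected, impose two requirements.
\begin{itemize}
\item Each half has within $\sqrt X$ of $X/2$ points.
\item On a half that contains neither $0$ nor $1$, the counting function stays within $2\sqrt X$ of its linear interpolation.
\end{itemize}
Condition on the earlier requirements and on $X$. The points in the interval are then still independent and uniform. The first requirement fails with probability at most $1/4$, by Chebyshev's inequality. The second fails with probability at most $2e^{-8}$, by the Dvoretzky--Kiefer--Wolfowitz inequality \cite{massart}. So all requirements hold with probability at least $2^{-2J}$.

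Assume that they do. Put $m_i=d2^{-i}$ and $\delta_i=|Z(2^{-i})-m_i|$. Then $\delta_0=0$ and
\[
\delta_{i+1}\leq\tfrac12\delta_i+\sqrt{m_i+\delta_i}\leq\tfrac58\delta_i+\sqrt{m_i}+2.
\]
By induction $\delta_i\leq13(1+\sqrt{m_i})$ for $i\leq J$. The second requirement now gives \eqref{eq:even} on $[2^{-J},\frac12]$. On $[0,2^{-J}]$, both $Z(u)$ and $du$ are $O(1)$. The interval $[\frac12,1]$ is symmetric.
\end{proof}

\end{document}
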